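\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\LC}{\mathrm{LC}}

\begin{document}
\title{Reconstruction of normed manifolds and their boundaries for arbitrary moduli of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
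\maketitle

\begin{abstract}
Rubin and Yomdin showed that an open subset of a normed space is determined by its group of locally $\Gamma$-bicontinuous homeomorphisms when the modulus of continuity $\Gamma$ is countably generated. For the closure of an open set with a well-behaved boundary they needed $\Gamma$ to be principal. They asked whether these assumptions can be dropped. We show that both can.

\smallskip
{\bf Theorem 1 } Let $\Gamma,\Delta$ be any moduli of continuity and $X,Y$ be nonempty open subsets of normed spaces. If $\varphi$ is an isomorphism between $H^{\LC}_\Gamma(X)$ and $H^{\LC}_\Delta(Y)$, then $\Gamma=\Delta$, and $\varphi$ is conjugation by a locally $\Gamma$-bicontinuous homeomorphism.

\smallskip
{\bf Theorem 2 } The same holds, with $\Gamma$-bicontinuity up to the boundary, for the groups associated with the closures of LIN-bordered open sets, and more generally for normed manifolds whose boundary may have edges but has no vertices.

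\smallskip
See Theorem \ref{main} and Corollary \ref{cor}. A single vertex can make the conclusion false.
\end{abstract}

\section{Introduction}

\subsection{General description.}

We use the terminology of Rubin and Yomdin \cite{RY}. The set of concave homeomorphisms of $[0,\infty)$ is denoted by $\MC$. A {\it modulus of continuity} is a set $\Gamma\subseteq\MC$ which contains $\Id$, is closed under sums and compositions, and contains every member of $\MC$ that is majorized near $0$ by a member of $\Gamma$.

A map $f$ between metric spaces is {\it $\gamma$-continuous} if $d(f(x),f(y))\le\gamma(d(x,y))$ for all $x,y$. It is {\it $\Gamma$-continuous} if this holds for some $\gamma\in\Gamma$, and {\it locally $\Gamma$-continuous} if it is $\Gamma$-continuous on a neighborhood of each point. {\it Bicontinuity} means that the condition holds for both $f$ and $f^{-1}$. The group of locally $\Gamma$-bicontinuous auto-homeomorphisms of $X$ is $H^{\LC}_\Gamma(X)$, and $\LIP(X)$ is the group of bilipschitz ones. We write $g^\tau=\tau\circ g\circ\tau^{-1}$. A homeomorphism $\tau$ {\it induces} a group isomorphism $\varphi$ if $\varphi(g)=g^\tau$ for all $g$.

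A modulus is {\it countably generated} if it has a countable subset whose members majorize, near $0$, all of its members. It is {\it principal} if the iterates of a single function form such a subset. Two central theorems of \cite{RY} say that isomorphisms between groups of locally $\Gamma$-bicontinuous homeomorphisms are induced by locally $\Gamma$-bicontinuous maps. Theorem 1.13 there treats open sets, and assumes that $\Gamma$ is countably generated or equal to $\MC$. Theorem 8.4 treats closures of open sets, and assumes that $\Gamma$ is principal. Questions 1.27 and 1.28 of \cite{RY} ask whether these theorems hold for all moduli. We answer both in the affirmative.

The restrictions exclude natural groups even in $\R^n$. For instance, the homeomorphisms which are locally bi-H\"older with every exponent $<1$ correspond to the modulus $\{\alpha\in\MC\mid \alpha(t)=O(t^r)\text{ for every }r<1\}$, which is not countably generated.

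\subsection{Statement of the main theorems.}

The following definition lets us treat open sets, manifolds and their closures together.

\begin{defn}\label{bordered}
(a) A {\it model} is an open subset $D$ of a real normed space $E\ne\{0\}$ such that $0\in\cl(D)$ and
\begin{itemize}
\item[(B1)] $D+\R e=D$ for some unit vector $e$;
\item[(B2)] $\bd(D)$ is contained in a finite union of proper closed linear subspaces of $E$.
\end{itemize}

(b) Let $M$ be a nonempty metric space and $X\subseteq M$. A {\it $\Gamma$-chart} at $x\in M$ is a $\Gamma$-bicontinuous homeomorphism $\psi$ from $\cl(D)\cap B(0,1)$, where $D$ is a model, onto an open subset of $M$, such that $\psi(0)=x$ and $\psi^{-1}(X)=D\cap B(0,1)$. If there is a $\Gamma$-chart at every point of $M$, then $\pair MX$ is a {\it $\Gamma$-bordered manifold}. In this case $X$ is open and dense in $M$, and we define
$$H_\Gamma(M;X)=\{g\in H^{\LC}_\Gamma(M)\mid g(X)=X\}.$$
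\end{defn}

Examples of models are $E$ itself, open half spaces in dimension $>1$, complements of nonzero proper closed subspaces, and products of open polyhedral cones with $\R$. Neither completeness nor separability is assumed.

\begin{theorem}\label{main}
Let $\Gamma,\Delta$ be moduli of continuity, $\pair MX$ be a $\Gamma$-bordered manifold and $\pair NY$ be a $\Delta$-bordered manifold. Let $\varphi:H_\Gamma(M;X)\cong H_\Delta(N;Y)$. Then $\Gamma=\Delta$, and $\varphi$ is induced by a unique homeomorphism $\tau:M\cong N$. This $\tau$ is locally $\Gamma$-bicontinuous, and $\tau(X)=Y$.
\end{theorem}

An open set is locally $\Gamma$-LIN-bordered \cite[Definition 8.1]{RY} if near each boundary point it has an ambient chart, $\Gamma$-bicontinuous on the set, which identifies it with a half space in dimension $>1$ or with the complement of a nonzero closed subspace. For such a set $X$, the pair $\pair{\cl(X)}X$ is a $\Gamma$-bordered manifold, and the group $H^{\rm CMP.LC}_\Gamma(X)$ of \cite{RY} is $H_\Gamma(\cl(X);X)$. So Theorem \ref{main} has the following special cases.

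\begin{cor}\label{cor}
Let $\Gamma,\Delta$ be moduli of continuity and $X,Y$ be nonempty open subsets of normed spaces or of normed Lipschitz manifolds.

{\rm(a)} If $\varphi:H^{\LC}_\Gamma(X)\cong H^{\LC}_\Delta(Y)$, then $\Gamma=\Delta$ and $\varphi$ is induced by a locally $\Gamma$-bicontinuous $\tau:X\cong Y$.

{\rm(b)} Suppose that $X$ is locally $\Gamma$-LIN-bordered and $Y$ is locally $\Delta$-LIN-bordered. If $\varphi:H^{\rm CMP.LC}_\Gamma(X)\cong H^{\rm CMP.LC}_\Delta(Y)$, then $\Gamma=\Delta$ and $\varphi$ is induced by a locally $\Gamma$-bicontinuous $\tau:\cl(X)\cong\cl(Y)$ which takes $X$ to $Y$.
\end{cor}

The method also works when only an inclusion of groups is given.

\begin{theorem}\label{onesided}
Let $X,Y$ be open subsets of the normed spaces $E,F$, let $\Gamma$ be a modulus of continuity, and let $\tau:X\cong Y$ satisfy $\LIP(X)^\tau\subseteq H^{\LC}_\Gamma(Y)$. Then $\tau^{-1}$ is locally $\Gamma$-continuous. If $E$ is a Banach space or $\Gamma=\MC$, then $\tau$ is locally $\Gamma$-bicontinuous.
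\end{theorem}

The case $\Gamma=\MC$ answers Question 4.9 of \cite{RY}.

\subsection{Earlier work and the plan of the proof.}

The reconstruction of manifolds from their homeomorphism groups goes back to Whittaker \cite{W}. Filipkiewicz \cite{Fi} treated diffeomorphism groups, and Rubin \cite{Ru} treated normed manifolds. After \cite{RY}, the existence of an inducing homeomorphism was proved for further classes of groups by Ben-Ami \cite{BA} and by Fonf and Rubin \cite{FR}, and Kubi\'s and Rubin \cite{KR} obtained reconstruction theorems for the Urysohn space.

On the regularity of the inducing homeomorphism in normed spaces, the strongest results known to us are those of \cite{RY}. Besides the theorems mentioned above, Theorems 3.27 and 4.1 there allow $\Gamma$ to have as many generators as the density of the space, which for separable spaces is again countable generation. Theorem 6.20 there treats closures for $\Gamma=\MC$ under arcwise connectedness assumptions.

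Countable generation is used in \cite{RY} to diagonalize against $\Gamma$. For a general $\Gamma$ one cannot pass to subsequences, since a map may fail to be $\Gamma$-continuous while behaving well on every sparse set of scales. Instead we construct finitely many bilipschitz maps which detect the distortion of $\tau$ at all scales simultaneously. Section \ref{s2} contains the tools for this construction, and Section \ref{s3} carries it out. For the continuity of $\tau^{-1}$ it suffices to move points in one fixed direction $e$. So the argument applies without change at boundary points, and the summation across scales which requires principality in \cite[Chapter 12]{RY} is avoided. In Section \ref{s4} we extend $\tau$ to the boundary, and Section \ref{s5} concludes the proofs.

Several devices come from \cite{RY}: localization by disjoint supports (Lemma 3.11 there), estimates along chains (Lemma 3.14 and Theorem 3.40), the radial argument for $\Gamma=\Delta$ (Theorem 3.19), and the use of infinite products and of alternating subsequences to detect convergence (Theorem 6.18 and Chapter 11). The one substantial result that we quote is the following case of \cite[Theorem 2.30(a)]{RY}.

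\begin{theorem}[Rubin and Yomdin]\label{faithful}
For $i=1,2$ let $G_i$ be a group of homeomorphisms of a metric space $X_i$. Let $\Phi_i$ be a family of embeddings of closed balls of normed spaces into $X_i$, with closed ranges, such that the images of the open balls form an open cover of $X_i$. Suppose that for every $\psi\in\Phi_i$ and every locally bilipschitz homeomorphism $h$ of the domain of $\psi$ which fixes the bounding sphere pointwise, the extension of $h^\psi$ by the identity belongs to $G_i$. Then every isomorphism between $G_1$ and $G_2$ is induced by a homeomorphism between $X_1$ and $X_2$.
\end{theorem}

\section{Pushes and infinite compositions}\label{s2}

\subsection{Preliminary facts.}

If $\gamma\in\MC$, then $\gamma(t)/t$ is non-increasing, so $\gamma(\lambda t)\le\lambda\gamma(t)$ for $\lambda\ge1$. Members of $\Gamma$ which serve as upper bounds are always taken to be $\ge\Id$. We set $\supp(g)=\{x\mid g(x)\ne x\}$. The open $r$-neighborhood of a set $A$ is $B(A,r)$, and $2B$ is the ball concentric with $B$ of twice the radius. Three elementary facts will be used.

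\begin{itemize}
\item[(F1)] Let $g_n$ be $\gamma$-bicontinuous auto-homeomorphisms of a metric space with pairwise disjoint supports. Their {\it product}, which equals $g_n$ on $\supp(g_n)$ and is the identity elsewhere, is $\gamma\circ\gamma$-bicontinuous. Indeed, on any two points it agrees with a composition of at most two $g_n$'s.
\item[(F2)] If $\eta$ is a $\gamma$-bicontinuous homeomorphism of $[0,\infty)$, then the {\it radial} homeomorphism $x\mapsto\eta(\norm x)x/\norm x$ is $3\gamma$-bicontinuous \cite[Proposition 3.18]{RY}.
\item[(F3)] For nonzero vectors $a,b$ with normalizations $\hat a,\hat b$,
$$d(0,[a,b])\ge\tfrac14\norm{\hat a+\hat b}\cdot\min(\norm a,\norm b).$$
Indeed, a point of $[a,b]$ is a multiple, by a factor $\ge\min(\norm a,\norm b)$, of a point $\frac12(\hat a+\hat b)+\frac\theta2(\hat a-\hat b)$ with $|\theta|\le1$. The norm of the latter is at least $|\theta|$ and at least $\frac12\norm{\hat a+\hat b}-|\theta|$.
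\end{itemize}

Given a unit vector $e\in E$, a {\it shear} is a bilipschitz homeomorphism $g$ of $E$ such that $g(x)-x\in\R e$ for all $x$.

\begin{lemma}\label{push}
Let $c,w\in E$, $r>0$ and $\norm w\le r/8$. Let $\mathcal B$ be a countable family of balls, the sum of whose radii is at most $r/8$. Then there is a $2$-bilipschitz homeomorphism $k$ of $E$, supported in $B(c,r)$, which moves points parallel to $w$, is the translation by $w$ on $B(c,r/2)$, and is a translation on each member of $\mathcal B$.
\end{lemma}

\begin{proof}
Let $A=[r/2,r]-\{\norm{x-c}\mid x\in\bigcup\mathcal B\}$. Its measure $|A|$ is at least $r/4$. The function $\chi(x)=|A\cap[\norm{x-c},\infty)|/|A|$ is $4/r$-Lipschitz, equals $1$ on $B(c,r/2)$, vanishes outside $B(c,r)$, and is constant on each member of $\mathcal B$. Set $k(x)=x+\chi(x)w$. Since $k-\Id$ is $\frac12$-Lipschitz, $k$ is a $2$-bilipschitz embedding. It is onto because it maps each line parallel to $w$ onto itself.
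\end{proof}

We call $k$ a {\it push in $B(c,r)$ by $w$}. The next lemma is a variant of \cite[Proposition 9.6(a)]{RY}.

\begin{lemma}\label{long}
Let $p,q\in E$ and $r>0$. There is a bilipschitz homeomorphism $k$ of $E$, supported in $B([p,q],r)$, such that $k(p)=q$ and the following holds. If $\Id\le\beta\in\MC$ and $\norm{p-q}\le\beta(r)$, then $k$ is $6\cdot(3\beta)\circ(3\beta)$-bicontinuous.
\end{lemma}

\begin{proof}
Assume that $\ell=\norm{q-p}>0$, and set $w=(q-p)/\ell$ and $\mu=1+2\ell/r$. Take a functional $f$ with $\norm f=f(w)=1$, and write the points of $E$ as $p+z+tw$ with $z\in\ker f$. Let $\eta$ be the homeomorphism of $\R$ which is the identity outside $(-r/2,\ell+r/2)$, takes $0$ to $\ell$, and is linear on the two remaining intervals. Define
$$k(p+z+tw)=p+z+T(z,t)w,\qquad T(z,t)=t+\max(0,1-2\norm z/r)\,(\eta(t)-t).$$
The support of $k$ is as required. The function $T$ is $\mu$-bilipschitz in $t$ and $\mu$-Lipschitz in $z$. Hence $k$ is $5\mu^2$-bilipschitz. It moves points by at most $\ell$. So $k^{\pm1}$ takes points at distance $d$ to points at distance at most $d+5\min(\mu^2d,\mu r)$. Now $3\beta(r)\ge\mu r$, so by concavity $3\beta(d)\ge\min(\mu d,\mu r)$ for all $d$. It follows that $(3\beta)\circ(3\beta)(d)\ge\min(\mu^2d,\mu r)$.
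\end{proof}

\subsection{Compositions with overlapping supports.}

Fix the constants $K_0=2^{65}$ and $K=2K_0^2$. The point of the next lemma is that the bilipschitz constants do not accumulate, even if the centers of the balls are dense.

\begin{lemma}\label{nested}
For $j\ge0$ let $B_j\subseteq E$ be a ball of radius $r_j$, where $r_{j+1}\le r_j/(20K_0)$. Let $k_j$ be a $K_0$-bilipschitz homeomorphism of $E$, supported in $B_j$, which is a translation on $2B_i$ for every $i>j$. Set $g_n=k_0\circ\dots\circ k_n$.

{\rm(a)} $g_{j-1}$ is a translation on $2B_j$, by a vector of norm at most $\sum_{i<j}2r_i$.

{\rm(b)} If all the $k_j$'s are shears, or $E$ is complete, or the $B_j$'s are pairwise disjoint, then $g_n$ converges to a $K$-bilipschitz homeomorphism of $E$.
\end{lemma}

\begin{proof}
(a) Let $A\subseteq2B_l$ and $i<l$. Then $k_i$ is a translation on $A$. If it is the trivial translation, then $k_i(A)\subseteq2B_l$, and otherwise $k_i(A)\subseteq B_i$. Apply this successively to $k_{j-1},\dots,k_0$, starting with $A=2B_j$. Each $k_i$ moves points by at most $2r_i$.

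(b) Let $\norm{x-y}=d>0$, and apply $k_n,k_{n-1},\dots,k_0$ to $x$ and $y$. The maps with $r_j\le d/10$ come first, and together they move each point by less than $d/4$. The next map changes the distance by a factor of at most $K_0$, so after it the distance is less than $2K_0d$. All the remaining maps have $r_i>2K_0d$. If $k_i$ is the first of them that moves one of the two points, then both points lie in $2B_i$, before and after $k_i$ is applied. By (a), the distance does not change after that. So $g_n$ is $K$-bilipschitz.

We have $\norm{g_n(x)-g_{n-1}(x)}\le2Kr_n$ and $\norm{g_n^{-1}(x)-g_{n-1}^{-1}(x)}\le2r_n$. In each of the three cases these Cauchy sequences converge in $E$: in the first they lie on a line, and in the third they are eventually constant. The two limit maps are $K$-Lipschitz and inverse to each other.
\end{proof}

\subsection{Graded sequences.}

\begin{defn}
A sequence of triples $(p_j,q_j,s_j)$, $j\ge0$, with $p_j,q_j\in E$ and $s_j>0$, is {\it graded} if the numbers $t_j=\norm{p_j-q_j}$ satisfy
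$$s_0\le1/K,\qquad Ks_{j+1}\le t_j\le s_j/K.$$
We then write $r_j=16s_j$ and $B_j=B(p_j,r_j)$. The sequence is {\it isolated} if, in addition, $p_i,q_i\notin B_j$ whenever $i<j$.
\end{defn}

Subsequences of graded sequences are graded. A graded sequence satisfies $r_{j+1}\le r_j/K^2$, and
\begin{equation}\label{sums}
\sum_{i>j}2r_i\le t_j/32,\qquad \sum_{i\ge0}2r_i\le1/10.
\end{equation}
A graded sequence can be made isolated by translating each pair separately. The next lemma does this in such a way that all these translations are dominated by a single one.

\begin{lemma}\label{separate}
Let $(p_j,q_j,s_j)$ be graded, $e$ be a unit vector, and $F_j:[\frac14,\frac12]\to\R$ be continuous functions. Then there are $v,v_j\in[\frac14,\frac12]$ such that $F_j(v_j)\le F_j(v)$ for every $j$, and $(p_j+v_je,\,q_j+v_je,\,s_j)$ is isolated.
\end{lemma}

\begin{proof}
Choose a closed interval $I_0\subseteq[\frac14,\frac12]$ of length $10r_0$. Suppose that $I_j$, of length $10r_j$, and $v_i$ for $i<j$ have been defined. Call $p_i+v_ie$ and $q_i+v_ie$, $i<j$, the old points, and assume that their mutual distances are at least $t_{j-1}$.

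Consider the two closed subintervals of length $10r_{j+1}$ at the ends of $I_j$, and let $u,u'$ be points at which $F_j$ attains its minimum on them. Let $I_{j+1}$ be the subinterval with the larger minimum. Then
$$F_j(u),\,F_j(u')\le F_j(v)\quad\text{for every }v\in I_{j+1}.$$
Since $8r_j\le|u-u'|\le10r_j$, the balls $B(p_j+ue,r_j)$ and $B(p_j+u'e,r_j)$ are disjoint, and the diameter of their union is at most $12r_j<t_{j-1}$. So one of them contains no old point. Choose $v_j\in\{u,u'\}$ accordingly. The two new points are at distance $t_j$ from each other and at least $r_j-t_j\ge t_j$ from the old points, so the induction continues. Finally, take $v\in\bigcap_jI_j$.
\end{proof}

\section{The regularity of a conjugating homeomorphism}\label{s3}

\subsection{General description.}

This section is devoted to the following local theorem. Note that in Part (a) the set $Z$ is an arbitrary union of parallel lines.

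\begin{theorem}\label{local}
Let $\Gamma$ be a modulus of continuity, $E$ be a normed space, $e\in E$ be a unit vector, and $0\in Z\subseteq E$ be such that $Z+\R e=Z$. Let $\tau$ be a homeomorphism of $U=Z\cap B(0,1)$ onto a metric space $V$, and set $\rho(p,q)=d(\tau(p),\tau(q))$.

{\rm(a)} Suppose that every shear supported in $B(0,\frac12)$ is locally $\Gamma$-continuous on $\pair U\rho$. Then $\tau^{-1}$ is $\Gamma$-continuous on a neighborhood of $\tau(0)$.

{\rm(b)} Suppose that $Z=E$, that $V$ is an open subset of a normed space, and that $E$ is complete or $\Gamma=\MC$. Suppose that every bilipschitz homeomorphism of $E$ supported in $B(0,\frac12)$ is locally $\Gamma$-continuous on $\pair U\rho$. Then $\tau$ is $\Gamma$-continuous on a neighborhood of $0$.
\end{theorem}

Our construction compares the distortion of $\tau$ at each scale with its distortion at a somewhat larger scale. We first show that such relative estimates suffice.

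\subsection{From relative estimates to an absolute one.}

\begin{lemma}\label{scales}
Let $\Gamma$ be a modulus of continuity, $C\ge2$ and $P\subseteq(0,\infty)^2$. Assume that:
\begin{itemize}
\item[\rm(i)] $\lambda(s)=\sup(\{1\}\cup\{b/a\mid(a,b)\in P,\ b\ge s\})$ is finite for every $s>0$;
\item[\rm(ii)] for all sequences $(a_j,b_j)\in P$ and $s_j>0$ with $s_0\le1/C$ and $Cs_{j+1}\le a_j\le b_j\le s_j/C$, there is $\gamma\in\Gamma$ such that $b_j\le\lambda(s_j)\gamma(a_j)$ for every $j$.
\end{itemize}
Then there is $\gamma\in\Gamma$ such that $b\le\gamma(a)$ for every $(a,b)\in P$.
\end{lemma}

\begin{proof}
If $\lambda$ is bounded, a linear $\gamma$ will do. So assume that it is not. Define
$$u_0=1/C,\qquad \Lambda_n=C\lambda(u_n),\qquad u_{n+1}=u_n/\Lambda_n.$$
Then $u_n\to0$, and $\Lambda_n$ is non-decreasing and unbounded. By the definition of $\lambda$,
\begin{equation}\label{next}
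\text{if }(a,b)\in P\text{ and }b\ge u_n,\text{ then }a\ge u_{n+1}.
\end{equation}
Let $n_0=0$, and let $n_{j+1}$ be the least $n$ with $\Lambda_n\ge\Lambda_{n_j}^2$. Write $\sigma_j=u_{n_j}$ and $L_j=\Lambda_{n_j}$. For $j\ge1$ we have $\lambda(\sigma_j)\ge2\lambda(\sigma_{j-1})$. So there is $(a_j,b_j)\in P$ with $b_j\ge\sigma_j$ and
$$b_j/a_j>\lambda(\sigma_j)/2\ge\lambda(\sigma_{j-1})\ge1.$$
This inequality and (\ref{next}) give
$$\sigma_{j+1}\le u_{n_j+1}\le a_j<b_j<\sigma_{j-1}.$$
For $j\ge2$ put $s_j=\sigma_{j-2}$. Since $\sigma_{j+1}\le\sigma_j/C$, we have $Cs_{j+4}\le a_j\le b_j\le s_j/C$. Apply (ii) to each residue class of $j$ modulo $4$, and let $\gamma$ be twice the sum of the four resulting functions. As $\lambda(s_j)\le\lambda(\sigma_{j-1})$, we obtain $\gamma(a_j)/a_j\ge L_j/L_{j-1}$. By concavity,
\begin{equation}\label{slope}
\gamma(t)\ge\frac{L_j}{L_{j-1}}\,t\ge L_j^{1/2}\,t\qquad\text{for }j\ge2\text{ and }t\le u_{n_j+1}.
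\end{equation}

We claim that $\gamma^{\circ4}(u_{n+1})\ge u_n$ for every $n\ge n_3$. Let $n_j\le n<n_{j+1}$. If $n>n_j$, then $\gamma(t)\ge L_j^{1/2}t$ on $[0,u_n]$, and $u_n/u_{n+1}=\Lambda_n<L_j^2$. So four iterations suffice. If $n=n_j$, then (\ref{slope}) gives $\gamma(u_{n+1})\ge u_n/L_{j-1}$. Also $u_n\le u_{n_{j-1}+1}$, so $\gamma(t)\ge L_{j-1}^{1/2}t$ on $[0,u_n]$, and two more iterations suffice.

Let $(a,b)\in P$. If $b\ge\sigma_3$, then $b\le\lambda(\sigma_3)a$. Otherwise $u_n\le b<u_{n-1}$ for some $n>n_3$, and by (\ref{next}) and the claim, $\gamma^{\circ8}(a)\ge u_{n-1}>b$. So $\gamma^{\circ8}+\lambda(\sigma_3)\Id$ is as required.
\end{proof}

\subsection{The main construction.}

Assume the hypotheses of Theorem \ref{local}. Let $\mathcal S$ be the group of shears in Case (a), and $\LIP(E)$ in Case (b).

We start with a reduction. The balls $A_n=B(4^{-n}e,4^{-n}/2)$, $n\ge2$, are pairwise disjoint and converge to $0$. For all large $n$, every $K$-bilipschitz member of $\mathcal S$ supported in $A_n$ is $\Gamma$-continuous on $\pair{Z\cap A_n}\rho$. For if there were counter-examples for infinitely many $n$, their product would belong to $\mathcal S$ by (F1), and would not be $\Gamma$-continuous on any neighborhood of $0$.

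Fix such an $n$, so large that $\rho$ is bounded on $Z\cap A_n$ and, in Case (b), $\tau(A_n)$ lies in a ball contained in $V$. A push in $B(0,\frac12)$ by $4^{-n}e$ takes $0$ to the center of $A_n$. It is bilipschitz for the norm and locally $\Gamma$-bicontinuous for $\rho$. So it suffices to prove the theorem at the center of $A_n$. Translating and rescaling, we may assume that $A_n=B(0,100)$. Thus:
\begin{itemize}
\item[(U)] every $K$-bilipschitz $g\in\mathcal S$ supported in $B(0,100)$ is $\Gamma$-continuous on $\pair{Z\cap B(0,100)}\rho$.
\end{itemize}
Applying (U) to pushes in $B(0,20)$ we get:
\begin{itemize}
\item[(T)] for every $v\in[-1,1]$ there is $\gamma\in\Gamma$ such that $\rho(p+ve,q+ve)\le\gamma(\rho(p,q))$ for all $p,q\in Z\cap B(0,10)$.
\end{itemize}
No uniformity in $g$ or in $v$ is claimed.

\begin{prop}\label{transport}
Let $(p_j,q_j,s_j)$ be an isolated graded sequence with $p_j,q_j\in Z\cap B(0,5)$. In Case {\rm(b)} assume that $E$ is complete or that the $B_j$'s are pairwise disjoint. Then there are $\gamma\in\Gamma$ and points $z_j$ with $\norm{z_j-p_j}\le1/10$ such that the numbers
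$$R_j=\frac{t_j}{s_j}\,\rho(z_j,z_j+s_je)$$
satisfy the following for every $j$.

In Case {\rm(a)}, $z_j-p_j\in\R e$ and $R_j\le\gamma(\rho(p_j,q_j))$.

In Case {\rm(b)}, $\rho(p_j,q_j)\le\gamma(R_j)$.
\end{prop}

\begin{proof}
We define by induction maps $k_j\in\mathcal S$ as in Lemma \ref{nested}. Each $k_j$ will be a composition of at most $65$ pushes, in balls of radius $\ge t_j/4$ contained in $B_j$. By (\ref{sums}) and Lemma \ref{push}, each push can be chosen to be a translation on the images of the balls $2B_i$, $i>j$, under the pushes of $k_j$ which precede it. These images are again balls of radius $2r_i$. So $k_j$ will be $K_0$-bilipschitz, and a translation on every $2B_i$, $i>j$.

Suppose that $k_0,\dots,k_{j-1}$ have been defined, and drop the index $j$ from $p_j,q_j,s_j,t_j$. By Lemma \ref{nested}(a), $g_{j-1}$ is the translation by some $w$ on $2B_j$, and $\norm w\le1/10$. (For $j=0$ take $w=0$.) Set $z=z_j=p+w$.

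\smallskip
{\bf Case (a).} Here $w\in\R e$. Let $n=\lceil8s/t\rceil$ and $h=s/n$, so $n\le9s/t$ and $h\le t/8$. Dividing $[z,z+se]$ into $n$ equal parts, we find $u\in[0,s]$ with $\rho(z+ue,z+(u+h)e)\ge R_j/9$. Hence for some $u'\in\{0,h\}$ the points
$$p_j^*=z+(u+u')e,\qquad q_j^*=q+w+ue$$
satisfy $\rho(p_j^*,q_j^*)\ge R_j/18$. Let $k_j$ be a push in $B(p,t)$ by $u'e$, followed by a push in $B_j$ by $ue$. The first push fixes $q$. So $g_j(p)=p_j^*$ and $g_j(q)=q_j^*$.

\smallskip
{\bf Case (b).} Consider the arc $\tau^{-1}([\tau(z),\tau(z+se)])$, and let $n=\lfloor s/t\rfloor$. Set $y_0=z$, and for $i<n$ let $y_{i+1}$ be the first point of the arc after $y_i$ with $\norm{y_{i+1}-y_i}=t$. This point exists, since $\norm{y_i-z}\le s-t$. The points $\tau(y_i)$ lie in their natural order on a segment of length $\rho(z,z+se)$, and $n\ge s/(2t)$. So two consecutive $y_i$'s, which we call $p_j^*$ and $q_j^*$, satisfy $\rho(p_j^*,q_j^*)\le2R_j$. Both are within distance $s$ of $z$.

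Interchanging their names if necessary, we have $\norm{(q_j^*-p_j^*)+(q-p)}\ge t$. By (F3), the segment from $q$ to $p+q_j^*-p_j^*$ is at distance $\ge t/4$ from $p$. Its length is at most $2t$. So $64$ pushes in balls of radius $t/4$ centered on this segment take $q$ to $p+q_j^*-p_j^*$ and fix $p$. Let $k_j$ be their composition, followed by a push in $B_j$ by $p_j^*-z$. Again $g_j(p)=p_j^*$ and $g_j(q)=q_j^*$.

\smallskip
By Lemma \ref{nested}(b), $g=\lim g_n$ is a $K$-bilipschitz member of $\mathcal S$, supported in $B(0,100)$. Since the sequence is isolated, $k_i$ fixes $p_j$ and $q_j$ for $i>j$. So $g(p_j)=p_j^*$ and $g(q_j)=q_j^*$ for every $j$. Now apply (U) to $g$ in Case (a), and to $g^{-1}$ in Case (b).
\end{proof}

\subsection{Proof of Theorem \ref{local}.}

Fix a functional $f$ with $\norm f=f(e)=1$.

\begin{proof}[Proof of Part {\rm(a)}]
The function $p\mapsto\rho(p,p+e)$ is continuous, and it is positive on the compact segment $[-e,e]$. So for some $\varepsilon\in(0,1)$ it is bounded away from $0$ on
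$$W=\{x\in Z\mid\ |f(x)|\le1,\ \norm{x-f(x)e}<\varepsilon\}.$$
It suffices to verify the hypotheses of Lemma \ref{scales} for $C=K$ and
$$P=\{(\rho(p,q),\norm{p-q})\mid p,q\in W,\ p\ne q\}.$$

Suppose that (i) fails. Then there are $t>0$ and $p_n,q_n\in W$ with $\norm{p_n-q_n}\ge t$ and $\rho(p_n,q_n)\to0$. Passing to a subsequence, we may assume that $\norm{p_k-q_l}\ge t/3$ for all $k,l$. (This is Efremovich's lemma. There are no $i<j<k$ for which $\norm{p_i-q_j}$, $\norm{p_i-q_k}$ and $\norm{p_j-q_k}$ are all $<t/3$, and the same holds with $p$ and $q$ interchanged. So Ramsey's theorem applies.) Choose an integer $m\ge6/t$. The map
$$x\mapsto x+\max\big(0,\ \tfrac1m-\tfrac12\inf_n\norm{x-p_n}\big)\,e$$
is a $2$-bilipschitz shear supported in $B(0,100)$. It fixes every $q_n$ and takes $p_n$ to $p_n+e/m$. By (U), $\rho(p_n+e/m,q_n)\to0$, and hence $\rho(p_n,p_n+e/m)\to0$. Applying (T) with $v=i/m$ for $i<m$ and adding up, we get $\rho(p_n,p_n+e)\to0$. This contradicts the choice of $W$.

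We verify (ii). Let $a_j=\rho(p_j,q_j)$, $b_j=\norm{p_j-q_j}$ and $s_j$ be as in (ii). Then $(p_j,q_j,s_j)$ is graded. We may treat the indices with $f(p_j)\le0$ and those with $f(p_j)>0$ separately, and a finite set of indices is handled by a linear $\gamma$. Replacing $e,f$ by $-e,-f$ if necessary, we may thus assume that $f(p_j)\le0$ for all $j$.

Apply Lemma \ref{separate} with $F_j(v)=\rho(p_j+ve,q_j+ve)$, and write $p_j'=p_j+v_je$ and $q_j'=q_j+v_je$. By (T), applied to the single number $v$, there is $\gamma_1\in\Gamma$ such that for all $j$,
$$\rho(p_j',q_j')\le F_j(v)\le\gamma_1(a_j).$$
Let $z_j$ and $\gamma$ be given by Proposition \ref{transport} for $(p_j',q_j',s_j)$. Since $-\frac34\le f(p_j')\le\frac12$, both $z_j$ and $z_j+s_je$ belong to $W$. So $\rho(z_j,z_j+s_je)\ge s_j/\lambda(s_j)$, and therefore
$$b_j/\lambda(s_j)\le R_j\le\gamma\circ\gamma_1(a_j).\qedhere$$
\end{proof}

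\begin{proof}[Proof of Part {\rm(b)}]
Let $W$ be the closed unit ball. We first show, without using completeness, that $\tau$ is uniformly continuous on $W$. Suppose that $p_n,q_n\in W$, $\norm{p_n-q_n}\to0$ and $\inf_n\rho(p_n,q_n)>0$. We may assume that $f(p_n)$ converges to some $c$. By (T), $\inf_n\rho(p_n+ve,q_n+ve)>0$ for every $v\in[0,1]$. Since $[0,1]$ is uncountable, there are $\varepsilon>0$ and a strictly monotone sequence $v_j\in[0,1]$ such that
$$\rho(p_n+v_je,q_n+v_je)\ge\varepsilon\quad\text{for all }n,j.$$
Take pairwise disjoint open intervals $J_j\ni c+v_j$. Choosing successively $s_j$ small and then $n_j$ large, we obtain a graded sequence $(p_{n_j}+v_je,\,q_{n_j}+v_je,\,s_j)$ with $f(B_j)\subseteq J_j$ and $t_j/s_j\to0$. The $B_j$'s are pairwise disjoint, so Proposition \ref{transport} applies and gives $\varepsilon\le\gamma(R_j)$. But $R_j\to0$ because $\rho$ is bounded, a contradiction.

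A bounded uniformly continuous map is $\MC$-continuous \cite[Proposition 4.3(c)]{RY}. This settles the case $\Gamma=\MC$.

Now let $E$ be complete. We apply Lemma \ref{scales} with $C=4K$ and
$$P=\{(\norm{p-q},\rho(p,q))\mid p,q\in W,\ p\ne q\}.$$
Hypothesis (i) follows from uniform continuity. Let $a_j=\norm{p_j-q_j}$, $b_j=\rho(p_j,q_j)$ and $s_j$ be as in (ii). Then $(p_j/4,q_j/4,s_j)$ is graded. By (F2), multiplication by $4$ on $W/4$ extends to a $K$-bilipschitz homeomorphism supported in $B(0,2)$. So by (U), $b_j\le\gamma_1(\rho(p_j/4,q_j/4))$ for some $\gamma_1\in\Gamma$ and all $j$.

Apply Lemma \ref{separate} with $F_j(v)=-\rho(p_j/4+ve,q_j/4+ve)$, and then (T) with $-v$. This gives an isolated sequence $(p_j',q_j',s_j)$ and $\gamma_2\in\Gamma$ such that $\norm{p_j'}\le\frac34$, $\norm{p_j'-q_j'}=a_j/4$ and $b_j\le\gamma_2(\rho(p_j',q_j'))$. Let $z_j$ and $\gamma$ be given by Proposition \ref{transport}. Both $z_j$ and $z_j+s_je$ belong to $W$, so $\rho(z_j,z_j+s_je)\le\lambda(s_j)s_j$. Hence
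$$b_j\le\gamma_2\circ\gamma(\lambda(s_j)a_j)\le\lambda(s_j)\cdot\gamma_2\circ\gamma(a_j).\qedhere$$
\end{proof}

\section{Extending the inducing homeomorphism}\label{s4}

\subsection{The homeomorphism between the interiors.}

Throughout this section we assume the hypotheses of Theorem \ref{main}, and write $G=H_\Gamma(M;X)$ and $H=H_\Delta(N;Y)$. By restricting and rescaling, we may assume of every chart $\psi$ that $\psi(\{u\in\cl(D)\mid\norm u\le r\})$ is closed for each $r<1$. We identify the range of a chart with its domain. Then a locally $\Gamma$-bicontinuous homeomorphism of $E$ which preserves $D$ and is supported in $B(0,r)$, $r<1$, defines a member of $G$ by extension with the identity. By (B1), this applies to all shears with such a support.

Since $X$ and $Y$ are dense, $G$ and $H$ act faithfully on them. Small closed balls in charts at points of $X$ and $Y$ satisfy the hypotheses of Theorem \ref{faithful}. So there is $\tau:X\cong Y$ such that
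$$\varphi(g)(\tau(x))=\tau(g(x))\quad\text{for all }g\in G\text{ and }x\in X.$$

\begin{lemma}\label{equal}
$\Gamma=\Delta$.
\end{lemma}

\begin{proof}
Using charts at some $x\in X$ and at $\tau(x)$, regard $\tau$ as a homeomorphism between neighborhoods of $0$ in two normed spaces. Apply Theorem \ref{local}(a) to $\tau$ with $\Delta$, and to $\tau^{-1}$ with $\Gamma$. It follows that near $0$, $\tau^{-1}$ is $\vartheta$-continuous for some $\vartheta\in\Delta$, and $\tau$ is $\Gamma$-continuous.

Let $\Id\le\alpha\in\Delta$. By (F2) there is a radial $h\in H$ with $\norm{h(y)}=\alpha\circ\vartheta(\norm y)$ near $0$. Then $h\circ\tau=\tau\circ\varphi^{-1}(h)$ is $\gamma$-continuous near $0$ for some $\gamma\in\Gamma$. So for small $p$,
$$\alpha(\norm p)\le\alpha\circ\vartheta(\norm{\tau(p)})=\norm{h(\tau(p))}\le\gamma(\norm p).$$
Hence $\alpha\in\Gamma$. This shows that $\Delta\subseteq\Gamma$, and the situation is symmetric.
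\end{proof}

\subsection{Existence of limits along subsequences.}

In a chart at a point of $M-X$ we have $0\in\bd(D)$, and we write $\delta(u)=d(u,\bd(D))$. By (B1), $\delta$ is constant on lines parallel to $e$.

\begin{lemma}\label{proper}
If $u_n\in X$ converges to $x\in M-X$, then $\tau(u_n)$ has a subsequence which converges in $N$.
\end{lemma}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] Let $g_n\in G$ have pairwise disjoint supports contained in $X$, and let the family of sets $\tau(\supp(g_n))$ be locally finite in $N$. Then the product of the $g_n$'s agrees on $X$ with a member of $G$.
\end{itemize}
Indeed, $Y$ is dense in $N$, so the supports of the $\varphi(g_n)$'s are pairwise disjoint and form a locally finite family. So the product of the $\varphi(g_n)$'s belongs to $H$, and its preimage under $\varphi$ is as required.

Suppose that $\tau(u_n)$ has no convergent subsequence. We work in a chart at $x$. We may assume that $\norm{u_n}<1/16$ and that $\delta_n=\delta(u_n)$ satisfies $\delta_{n+1}<\delta_n/4$. Then the tubes $B(u_n+\R e,\delta_n/2)$ are pairwise disjoint subsets of $D$.

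\smallskip
{\bf Case 1 } $\Gamma\ne\MC$. Let $\alpha\in\MC-\Gamma$. Choose $r_n<\delta_n/2$ with $\diam(\tau(B(u_n,r_n)))\to0$. Then these images form a locally finite family in $N$. Choose a strictly decreasing sequence $s_n<r_n/4$ with $\alpha(s_n)\le r_{n+1}/4$. Let $g_n$ be a bilipschitz radial homeomorphism with center $u_n$, supported in $B(u_n,r_n)$, which takes $u_n+s_ne$ to $u_n+r_ne/4$. By $(*)$, there is $\gamma\in\Gamma$ with $\gamma(s_n)\ge r_n/4$ for all large $n$. For such $n$ and $t\in[s_{n+1},s_n]$,
$$\gamma(t)\ge r_{n+1}/4\ge\alpha(s_n)\ge\alpha(t).$$
So $\alpha\in\Gamma$, a contradiction.

\smallskip
{\bf Case 2 } $\Gamma=\MC$. Let $L_n=[u_n,u_n+e/16]$, and suppose first that the family of arcs $\tau(L_n)$ is locally finite in $N$. By the compactness of $L_n$, there are $r_n<\delta_n/2$ such that the sets $\tau(B(L_n,r_n))$ also form a locally finite family. Apply Lemma \ref{long} for even $n$, and then $(*)$. We obtain a member of $G$ which takes $u_n$ to $u_n+e/16$ for even $n$ and fixes $u_n$ for odd $n$. This contradicts its continuity at $x$.

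So after passing to a subsequence there are $a_n\in[0,1/16]$ such that $a_n\to a$ and $\tau(u_n+a_ne)$ converges. A push in $B(0,\frac12)$ by $-ae$ belongs to $G$ and takes $u_n+a_ne$ to $u_n'=u_n+(a_n-a)e$. So $\tau(u_n')$ converges. By Lemma \ref{long} there are bilipschitz maps $k_n$, supported in $B([u_n',u_n],\delta_n/2)$, with $k_n(u_n')=u_n$. Their supports are pairwise disjoint, with diameters tending to $0$. Hence their product $k$ and its inverse are uniform limits of uniformly continuous maps, and so $k\in G$. But then $\tau(u_n)=\varphi(k)(\tau(u_n'))$ converges, a contradiction.
\end{proof}

\subsection{Uniqueness of the limit.}

The next two statements are the only place where (B2) is used.

\begin{lemma}\label{subspaces}
Let $S$ be the union of $m\ge1$ proper closed subspaces of $E$, and $c=4^{-m}$.

{\rm(a)} Every ball of radius $r$ contains a point $w$ with $d(w,S)\ge cr$.

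{\rm(b)} There is $L$ such that for every $\varepsilon>0$ and all $w^1,\dots,w^L$ with $d(w^i,S)\ge\varepsilon$, there are $i\ne j$ with $d([w^i,w^j],S)\ge\varepsilon/6$.
\end{lemma}

\begin{proof}
(a) Let $F$ be one of the subspaces, and $\xi$ be a unit vector with $d(\xi,F)\ge\frac12$. One of the balls $B(u\pm r\xi/2,r/4)\subseteq B(u,r)$ is disjoint from $F$. Repeat this for each subspace.

(b) By Ramsey's theorem, choose $L$ such that every coloring of the pairs from $\{1,\dots,L\}$ in $m$ colors has a monochromatic triangle. If there are no $i,j$ as required, color each pair by a subspace $F$ with $d([w^i,w^j],F)<\varepsilon/6$. By (F3) applied in $E/F$, a monochromatic triangle gives unit vectors $a_1,a_2,a_3\in E/F$ whose pairwise sums have norm $<2/3$. This is impossible, since $2a_1=(a_1+a_2)+(a_1+a_3)-(a_2+a_3)$.
\end{proof}

\begin{prop}\label{extend}
$\tau$ extends to a homeomorphism between $M$ and $N$.
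\end{prop}

\begin{proof}
It suffices to show that $\tau$ has a limit at each $x\in M-X$. For then $\tau$ extends continuously to $M$, by symmetry $\tau^{-1}$ extends continuously to $N$, and the extensions are inverse to each other.

We work in a chart at $x$. Let $S\supseteq\bd(D)$ be as in (B2), and let $c,L$ be as in Lemma \ref{subspaces}. Choose $u\in D-S$ and set $u_n=u/n$. The open ray through $u$ misses $S$, so it lies in $D$. Also $\delta(u_n)\ge c_0\norm{u_n}$, where $c_0=d(u,S)/\norm u>0$. By Lemma \ref{proper}, after passing to a subsequence, $\tau(u_n)$ converges to some $y\in N$.

Suppose by contradiction that there are $v_n\in X$ converging to $x$ and a neighborhood $V$ of $y$ such that $\tau(v_n)\notin V$ for all $n$. Using shears in a chart at $y$, choose $h_1,\dots,h_L\in H$, supported in $V$, such that the points $h_i(y)$ are distinct. Then $g_i=\varphi^{-1}(h_i)$ fixes every $v_n$, so it fixes $x$. Set $u_n^i=g_i(u_n)$. Thus
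$$u_n^i\to0\quad\text{and}\quad\tau(u_n^i)\to h_i(y).$$
Near $0$ the maps $g_i^{\pm1}$ preserve $\bd(D)$, and are $\gamma$-continuous for some $\gamma\in\Gamma$. So for large $n$ we have $\norm{u_n^i}\le\gamma(\norm{u_n})$ and $\delta(u_n)\le\gamma(\delta(u_n^i))$. With $\varepsilon_n=\min_i\delta(u_n^i)$ this gives
\begin{equation}\label{cone}
\norm{u_n^i}\le\gamma(\gamma(\varepsilon_n)/c_0),\qquad i=1,\dots,L.
\end{equation}

By Lemma \ref{subspaces}(a), there are $w_n^i\in B(u_n^i,\varepsilon_n/2)$ with $d(w_n^i,S)\ge c\varepsilon_n/2$. By Part (b) of that lemma, after passing to a subsequence, there are $i\ne j$ such that for every $n$ the path
$$\Pi_n=[u_n^i,w_n^i]\cup[w_n^i,w_n^j]\cup[w_n^j,u_n^j]$$
is at distance $\ge c\varepsilon_n/12$ from $\bd(D)$. Let $r_n=c\varepsilon_n/24$. The sets $B(\Pi_n,r_n)$ lie in $D$ and converge to $0$, and each is at a positive distance from $0$. Passing to a further subsequence, we may assume that they are pairwise disjoint subsets of $B(0,\frac12)$.

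By (\ref{cone}), there is $\beta\in\Gamma$, independent of $n$, such that each of the three segments of $\Pi_n$ has length at most $\beta(r_n)$. Three applications of Lemma \ref{long} give $k_n$, supported in $B(\Pi_n,r_n)$, with $k_n(u_n^i)=u_n^j$. All the $k_n$'s are $\beta'$-bicontinuous for a single $\beta'\in\Gamma$. By (F1), the product $k$ of the $k_n$'s with even $n$ belongs to $G$. Now $\tau(u_n^i)$ converges, whereas $\varphi(k)(\tau(u_n^i))$ tends to $h_j(y)$ for even $n$ and to $h_i(y)$ for odd $n$. This contradicts the continuity of $\varphi(k)$.
\end{proof}

\section{Final results and questions}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{equal} and Proposition \ref{extend}, $\Gamma=\Delta$ and $\tau$ extends to a homeomorphism $\tau:M\cong N$ with $\tau(X)=Y$. Since $X$ is dense, $\tau$ induces $\varphi$.

Let $\psi$ be a chart at $x\in M$, with model $D$. Every shear supported in $B(0,\frac12)$ defines a member of $G$, whose conjugate by $\tau$ is locally $\Gamma$-continuous. So Theorem \ref{local}(a) applies to $Z=\cl(D)$ and $\tau\circ\psi$. Since $\psi$ is $\Gamma$-continuous, $\tau^{-1}$ is $\Gamma$-continuous near $\tau(x)$. By symmetry, $\tau$ is locally $\Gamma$-continuous as well.

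If $\tau'$ also induces $\varphi$, then $\tau^{-1}\circ\tau'$ commutes with every $g\in G$, and so it preserves $\supp(g)$. Every point of $M$ lies in such supports of arbitrarily small diameter. Hence $\tau'=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
A bilipschitz homeomorphism of $E$ supported in a ball contained in $X$ restricts to a member of $\LIP(X)$. So we may apply Theorem \ref{local}, with $Z=E$, to a small ball around each point of $X$.
\end{proof}

Condition (B1) cannot be omitted from Theorem \ref{main}, even at one point. The following example uses the map of \cite[Example 5.11]{RY}, at the origin instead of at infinity.

\begin{example}\label{vertex}
Let $M$ be the Euclidean plane, $X=M-([0,\infty)\times\{0\})$, and $\Gamma$ be the Lipschitz modulus. There is a $\Gamma$-chart at every point other than $0$, and at $0$ only (B1) fails. Let $\tau(x)=\norm x\cdot x$. Then $\norm{\tau(x)-\tau(y)}$ is comparable to $(\norm x+\norm y)\norm{x-y}$, and $\norm{\tau^{-1}(x)-\tau^{-1}(y)}$ is comparable to $\norm{x-y}/(\norm x^{1/2}+\norm y^{1/2})$. Every $g\in H_\Gamma(M;X)$ fixes $0$, so near $0$ it changes both expressions by bounded factors. Hence $\tau$ induces an automorphism of $H_\Gamma(M;X)$. As above, no other homeomorphism induces it. But $\tau^{-1}$ is not Lipschitz near $0$.
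\end{example}

Question 8.11 of \cite{RY} asks about sets modelled on the complement of a closed half space of a closed subspace $F\subseteq E$. Such a complement is a model when $\dim(F)\ge2$. So for the groups $H^{\rm CMP.LC}_\Gamma(X)$ the reconstruction theorem holds for these sets when $\dim(F)\ge2$, and by Example \ref{vertex} it fails when half lines are allowed.

We have not been able to settle the following two points.

\begin{question}
(a) In Theorem \ref{onesided}, is $\tau$ locally $\Gamma$-continuous for every incomplete $E$ and every $\Gamma$? By \cite[Theorem 1.14]{RY} this is so for countably generated $\Gamma$.

(b) Is Theorem \ref{main} true without (B2)? Only Proposition \ref{extend} would require a new proof.
\end{question}

\end{document}
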